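\documentclass[a4paper, 11pt]{amsart}

\title{Effective descent for higher categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[mathscr]{eucal}
\usepackage[left=3cm,right=3cm,top=3.2cm,bottom=3.2cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\map}{\mathrm{Map}}
\newcommand{\fun}{\mathrm{Fun}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\PSh}{\mathrm{PSh}}
\newcommand{\Fam}{\mathrm{Fam}}
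\newcommand{\cof}{\mathrm{cof}}
\newcommand{\Spc}{\mathscr{S}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\WW}{\mathscr{W}}
\newcommand{\XX}{\mathscr{X}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pp}{\mathbin{\square}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\real}[1]{\lVert #1\rVert}

\begin{document}

\begin{abstract}
We determine the descent morphisms and the effective descent morphisms between weak $(m,n)$-categories, for all $m \leq \infty$ and all finite $n$. A functor is of effective descent if and only if it is surjective on the pasting diagrams whose tree has at most $m+2$ edges, and it is of descent if and only if the same holds with $m+1$ edges. For $(\infty,n)$-categories, the two notions coincide. This extends the classical characterizations for preorders and categories to all dimensions. The same thresholds govern universal descent for left, cocartesian and Conduch\'e fibrations.
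\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\textit{Descent theory} asks when objects over a base can be glued from objects over a cover of that base. Let $\XX$ be an $\infty$-category with pullbacks, and let $p : E \to B$ be a map in $\XX$ with \v{C}ech nerve $E_\bullet$. Base change gives rise to a \textit{comparison functor}
\[
\XX_{/B} \longrightarrow \lim_{[k] \in \Delta} \XX_{/E_k}
\]
to the $\infty$-category of descent data. One says that $p$ is a \textit{descent morphism} if this functor is fully faithful, and an \textit{effective descent morphism} if it is an equivalence. The basic problem of the subject is to describe these two classes for a given $\XX$; see the survey by Janelidze--Sobral--Tholen \cite{JST}.

In a topos, both classes consist of the epimorphisms. The problem is more delicate when the objects of $\XX$ are themselves categories, since one has to glue a composition law and then verify its axioms. There are two classical answers:
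\begin{enumerate}
\item a map of preorders is of descent if and only if it is surjective on relations $x \leq y$, and of effective descent if and only if it is surjective on chains $x \leq y \leq z$,
\item a functor between categories is of descent if and only if it is surjective on composable pairs of arrows, and of effective descent if and only if it is surjective on composable triples.
\end{enumerate}
The first is due to Janelidze and Sobral \cite{JS}. The second goes back to Giraud \cite{Giraud}; see also \cite{LeCreurer} and \cite{JST}. Sufficient conditions modelled on (2) were found for internal categories by Le Creurer \cite{LeCreurer}, for enriched categories by Lucatelli Nunes \cite{LN} and Prezado \cite{Prezado}, and for strict 2-categories by Xarez \cite{Xarez}. All of these results concern strict structures. To our knowledge, no characterization has been given for bicategories, for $\infty$-categories, or for any of their higher-dimensional versions. In this article, we will solve the problem for all of these at once.

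\subsection{The characterization}
Recall that an $(m,n)$-category is a higher category whose cells are trivial above dimension $m$ and invertible above dimension $n$. The r\^ole of chains of arrows is now played by the pasting shapes that make up Joyal's category $\Theta_n$. These correspond to planar rooted trees of height at most $n$, and we will call the number of edges of the tree the \textit{size} of the shape. We will show in Theorem~\ref{thm.main} that a functor between $(m,n)$-categories is:
\begin{itemize}
\item a descent morphism if and only if it is surjective on shapes of size $\leq m+1$,
\item an effective descent morphism if and only if it is surjective on shapes of size $\leq m+2$.
\end{itemize}
Surjectivity is understood up to equivalence. The cases $(m,n) = (0,1)$ and $(1,1)$ are the equivalence-invariant forms of (1) and (2) above. For $m = \infty$, every descent morphism is effective, and no bound on the size suffices. We will spell out the case of bicategories in Section~\ref{section.examples}.

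The descent problem can also be posed for special kinds of functors over $B$, as was done for fibered categories by Giraud \cite{Giraud} and for discrete fibrations by Sobral \cite{Sobral}. We will show in Theorem~\ref{thm.fibrations} that the same two conditions characterize universal descent and universal effective descent for left, cocartesian and Conduch\'e fibrations.

\subsection{The method}
We will view a descent datum as a compatible family of higher categories over the shapes that lift along $p$. For $n=1$, a category over a chain $[k]$ amounts to a string of categories, profunctors between them, and coherent composition maps. The question is how much of this structure is seen by the proper faces of a shape.

The main work is to show that an $(m,n)$-category is given by data of size at most $m+1$, subject to axioms of size at most $m+2$. This is done in Sections~\ref{section.connectivity} and~\ref{section.axioms}. For $n=1$, it comes down to the fact that a horn misses only two simplices; cf.\ \cite{CL}. For $n \geq 2$, the natural horns may miss faces of much smaller size, and we will show that these cancel against each other up to categorical equivalence. We will use Rezk's model \cite{Rezk} and his intertwining functor. The description of boundaries and horns as iterated pushout products for this functor is taken from Oury \cite{Oury} and Maehara \cite{Maehara}, who treat the case $n=2$.

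The bounds are sharp because the boundary of a shape of size $d$ is a $(d-1)$-sphere, as observed by Berger \cite{Berger02}. Its fundamental class provides a descent datum that cannot be glued.

\subsection*{Conventions}
Our reference for $\infty$-categories is \cite{HTT}.
\begin{itemize}
\item We write $\Spc$ for the $\infty$-category of spaces, and $\PSh(\Theta_n) := \fun(\Theta_n^\op, \Spc)$. Objects of $\Theta_n$ are identified with representable presheaves, and spaces with constant presheaves.
\item A map of spaces is $(-2)$-truncated if and only if it is an equivalence.
\item When speaking about $(m,n)$-categories, we assume that $n$ is finite and $1 \leq n \leq m+1$. We allow $m = \infty$, with $\infty + k = \infty$ for all integers $k$.
\end{itemize}

\section{Higher categories as cellular spaces}\label{section.prelims}

This section fixes our model of higher categories and lists the results from the literature that we will use.

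\subsection{Saturated classes}

A class of maps in a presheaf $\infty$-category is \textit{saturated} if it contains the equivalences and is closed under composition, cobase change, and colimits in the arrow category. A map $u : A \to B$ is \textit{left orthogonal} to $f : X \to Y$ if the \textit{gap map}
\[
\map(B,X) \to \map(A,X) \times_{\map(A,Y)} \map(B,Y)
\]
is an equivalence. The maps that are left orthogonal to a given map form a saturated class. The saturated class generated by a set of maps is the left class of a factorization system \cite[Proposition 5.5.5.7]{HTT}.

We will write $u \pp v$ for the pushout product, and $\nabla u : B \sqcup_A B \to B$ for the codiagonal of $u$. Thus $\nabla u = (S^0 \to \ast) \pp u$. The map $\nabla^j u$ is left orthogonal to $f$ if and only if the gap map of $u$ and $f$ is $(j-2)$-truncated. If $\WW$ is saturated and $v$ is any map, then the class of those $u$ with $u \pp v \in \WW$ is saturated as well.

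\begin{lemma}\label{lem.saturated}
Let $\WW$ be a saturated class, and let $w : A \to B$ and $g : B \to C$ be maps.
\begin{enumerate}
\item If $w \in \WW$, then $\nabla w \in \WW$.
\item If $gw \in \WW$ and $\nabla w \in \WW$, then $g \in \WW$.
\item If $\WW$ contains $\emptyset \to \theta$ for every representable $\theta$, then $\WW$ contains all maps.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $\nabla w$ is the pushout of $\id_B \leftarrow w \to \id_B$ in the arrow category, which shows (1). For (2), we factor $g$ as $B \to B \sqcup_A C \to C$. The first map is a cobase change of $gw$, and the second is a cobase change of $\nabla w$. In the situation of (3), taking colimits shows that $\WW$ contains $\emptyset \to A$ for all $A$. Now apply (1) and (2) to $\emptyset \to A \to B$.
\end{proof}

\subsection{Shapes}

We will use Berger's inductive description of $\Theta_n$ \cite{Berger07}.

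\begin{definition}
Let $\Theta_0$ be the terminal category. For $n \geq 1$, the objects of $\Theta_n$ are the symbols $[k](\theta_1, \dotsc, \theta_k)$ with $k \geq 0$ and $\theta_i \in \Theta_{n-1}$. A map $[q](\tau_1, \dotsc, \tau_q) \to [k](\theta_1, \dotsc, \theta_k)$ consists of a map $\delta : [q] \to [k]$ in $\Delta$ and maps $\tau_l \to \theta_i$ for all $\delta(l-1) < i \leq \delta(l)$.

The objects of $\Theta_n$ will be called \textit{shapes}. The \textit{size} of a shape is $0$ if $n = 0$, and otherwise it is defined by
\[
\abs{[k](\theta_1, \dotsc, \theta_k)} := k + \abs{\theta_1} + \dotsb + \abs{\theta_k}.
\]
The \textit{globes} are the terminal shape $D_0$ and the shapes $D_k := [1](D_{k-1})$ for $1 \leq k \leq n$.
\end{definition}

The maps $\tau \to \theta$ that are not split epimorphisms form the largest proper subpresheaf of $\theta$. We will denote its inclusion by
\[
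b_\theta : \partial\theta \to \theta.
\]
The category $\Theta_n$ is an elegant Reedy category whose degree function is the size, and whose degeneracies are the split epimorphisms \cite{Berger07} \cite{BR}. We will need the following consequences:
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} A map $\tau \to \theta$ lies in $\partial\theta$ if and only if it factors through a shape of size $< \abs{\theta}$.
\item\label{R2} Let $d \geq -1$, and suppose that a subpresheaf $S \subset \theta$ contains all maps $\tau \to \theta$ with $\abs{\tau} \leq d$. Then $S \to \theta$ is a finite composite of cobase changes of maps $b_\tau$ with $\abs{\tau} > d$.
\end{enumerate}
The pushouts in \ref{R2} are taken along monomorphisms of set-valued presheaves, so they are also pushouts in $\PSh(\Theta_n)$. By \ref{R2} and Lemma~\ref{lem.saturated}(3), a saturated class that contains every $b_\theta$ contains all maps.

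\begin{construction}\label{con.V}
Let $n \geq 1$. For a simplicial subset $K \subset \Delta^k$ and $A_1, \dotsc, A_k \in \PSh(\Theta_{n-1})$, we define $V(K; A_1, \dotsc, A_k) \in \PSh(\Theta_n)$ by
\[
[q](\tau_1, \dotsc, \tau_q) \longmapsto \coprod_{\delta \in K_q}\ \prod_{l=1}^q\ \prod_{\delta(l-1) < i \leq \delta(l)} A_i(\tau_l).
\]
For $K = \Delta^k$, this is the intertwining functor of \cite[Section 4]{Rezk}. We write $\Sigma A := V(\Delta^1; A)$. The following can be read off from the formula:
\begin{itemize}
\item $V(\Delta^k; \theta_1, \dotsc, \theta_k)$ is the shape $[k](\theta_1, \dotsc, \theta_k)$,
\item $V$ carries unions of simplicial subsets to pushouts over their intersections,
\item $V$ preserves weakly contractible colimits in each $A_i$, since $A_i$ occurs at most once in each summand,
\item if $K$ lies in a face $\alpha : \Delta^j \to \Delta^k$, then $V(K; A_1, \dotsc, A_k) = V(\alpha^{-1}K; A'_1, \dotsc, A'_j)$, where $A'_l$ is the product of the $A_i$ with $\alpha(l-1) < i \leq \alpha(l)$.
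\end{itemize}
\end{construction}

\subsection{\texorpdfstring{$(m,n)$}{(m,n)}-Categories}

Let $I^k \subset \Delta^k$ be the spine. Following Rezk, we put $T_0 := \emptyset$, and we let $T_n$ be the set that consists of:
\begin{itemize}
\item the \textit{Segal maps} $V(I^k; \theta_1, \dotsc, \theta_k) \to [k](\theta_1, \dotsc, \theta_k)$ for $k \geq 2$,
\item the \textit{completeness map} $J \to D_0$, where $J$ is the left Kan extension along $\Delta \to \Theta_n$ of the nerve of the free-living isomorphism,
\item the maps $\Sigma t$ for $t \in T_{n-1}$.
\end{itemize}
Note that the target of every map in $T_n$ is a shape.

\begin{definition}
An \textit{$(\infty,n)$-category} is a $T_n$-local object $X$ of $\PSh(\Theta_n)$. It is an \textit{$(m,n)$-category} if the map $X(D_n) \to \map(\partial D_n, X)$ is $(m-n)$-truncated. We will write
\[
\Cat_{m,n} \subset \PSh(\Theta_n)
\]
for the full subcategory of $(m,n)$-categories. The $T_n$-local equivalences are called \textit{categorical equivalences}.
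\end{definition}

Every shape is an $(n-1,n)$-category, and every $m$-truncated space is an $(m,n)$-category. The main theorem of \cite{Rezk} asserts that the product of a categorical equivalence with any object of $\PSh(\Theta_n)$ is again a categorical equivalence.

\begin{definition}\label{def.connective}
For $d \in \ZZ \cup \{\infty\}$, let $\CC_n^d$ be the saturated class in $\PSh(\Theta_n)$ generated by $T_n$ and the maps
\[
\nabla^j b_{D_k} \qquad (j \geq 0,\ 0 \leq k \leq n,\ j + k \geq d).
\]
The class $\CC_n^\infty$ is generated by $T_n$ alone, and its members will be called \textit{anodyne}.
\end{definition}

These classes decrease as $d$ grows. By checking on generators, we see that $u \in \CC^d_n$ implies $\nabla u \in \CC^{d+1}_n$.

\begin{lemma}\label{lem.anodyne}
A categorical equivalence whose target is an $(\infty,n)$-category is anodyne.
\end{lemma}
\begin{proof}
Factor it as an anodyne map followed by a map $g$ that is right orthogonal to $T_n$. Then $g$ is a categorical equivalence between $T_n$-local objects, hence an equivalence.
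\end{proof}

\begin{lemma}\label{lem.local}
A presheaf $X$ is an $(m,n)$-category if and only if it is $\CC_n^{m+2}$-local.
\end{lemma}
\begin{proof}
We may assume that $m$ is finite and that $X$ is an $(\infty,n)$-category. The locality then says that the fibers of $X(D_k) \to \map(\partial D_k, X)$ are $(m-k)$-truncated for all $k \leq n$. By completeness, the path spaces of such a fiber for $k < n$ are unions of components of the fibers for $k+1$. Since $m - n \geq -1$, the condition for $k = n$ implies the others.
\end{proof}

\section{The connectivity of boundaries}\label{section.connectivity}

The goal of this section is to show that $b_\theta$ behaves like the attachment of a single cell of dimension $\abs{\theta}$.

\subsection{Labelled boundaries and horns}

We will write $\beta_k : \partial\Delta^k \to \Delta^k$ for $k \geq 1$, and $\lambda_k : \Lambda^k_1 \to \Delta^k$ for $k \geq 2$.

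\begin{construction}
Let $u_0$ be an inclusion between simplicial subsets of $\Delta^k$, and let $u_1, \dotsc, u_k$ be maps in $\PSh(\Theta_{n-1})$. Applying $V$ to these maps gives a $(k+1)$-cube in $\PSh(\Theta_n)$. We will write
\[
[u_0; u_1, \dotsc, u_k]
\]
for the map to its final vertex from the colimit of the rest of the cube.
\end{construction}

\begin{lemma}\label{lem.bracket}
This construction has the following properties.
\begin{enumerate}
\item Fix all entries except $u_i$, where $i \geq 1$. For every saturated class $\WW$, the maps $u_i$ with $[u_0; u_1, \dotsc, u_k] \in \WW$ form a saturated class. Replacing $u_i$ by $\nabla u_i$ replaces $[u_0; u_1, \dotsc, u_k]$ by its codiagonal.
\item We have $[\beta_1; u] = \Sigma u$, and $[\beta_k; b_{\theta_1}, \dotsc, b_{\theta_k}] = b_\theta$ for $\theta = [k](\theta_1, \dotsc, \theta_k)$.
\item For $k \geq 2$, there is a factorization
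\[
[\lambda_k; u_1, \dotsc, u_k] = [\beta_k; u_1, \dotsc, u_k] \circ w,
\]
where $w$ is a cobase change of $[\beta_{k-1}; u_1 \pp u_2, u_3, \dotsc, u_k]$.
\item The map $\Sigma u \pp \Sigma v$ is a composite of cobase changes of $[\lambda_2; u,v]$ and $[\beta_2; v,u]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $V$ preserves weakly contractible colimits in $A_i$, the class in (1) is closed under composition, cobase change and weakly contractible colimits. It contains the equivalences, and in particular the initial arrow $\id_\emptyset$. Hence it is closed under all colimits. The claim about codiagonals follows from the description of $\nabla u_i$ as the pushout of $\id \leftarrow u_i \to \id$.

The first identity of (2) holds since $V(\partial\Delta^1; A)$ does not depend on $A$. For the second, note that a map to $\theta$ is a split epimorphism if and only if its underlying map $\delta$ is surjective and all its components $\tau_l \to \theta_i$ are split epimorphisms. Thus $\partial\theta$ is the union of $V(\partial\Delta^k; \theta_1, \dotsc, \theta_k)$ and the subpresheaves $V(\Delta^k; \theta_1, \dotsc, \partial\theta_i, \dotsc, \theta_k)$. The cube consists of the intersections of these subpresheaves.

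For (3), we factor $\lambda_k$ through $\partial\Delta^k$, which is obtained from $\Lambda_1^k$ by attaching the face opposite to the vertex $1$ along its boundary. Over this face, $V$ has the labels $A_1 \times A_2, A_3, \dotsc, A_k$. The claim follows since $V$ preserves pushouts in the first label.

For (4), note that the summands of $\Sigma A \times \Sigma B$ are indexed by the simplices of $\Delta^1 \times \Delta^1$. The part over the four sides of this square is a pushout of functors that depend on at most one of $A$ and $B$. Hence it carries the pair $(u,v)$ to a pushout square. Adding the two triangles in turn amounts to cobase changes of
\[
V(\Lambda^2_1; A,B) \to V(\Delta^2; A,B) \quad \text{and} \quad V(\partial\Delta^2; B,A) \to V(\Delta^2; B,A),
\]
naturally in $A$ and $B$. This gives the desired factorization.
\end{proof}

\begin{lemma}\label{lem.horns}
Let $\WW$ be a saturated class in $\PSh(\Theta_n)$. Then the following assertions are equivalent:
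\begin{enumerate}
\item $\WW$ contains the Segal maps,
\item $\WW$ contains $[\lambda_k; u_1, \dotsc, u_k]$ for all $k \geq 2$ and all maps $u_i$,
\item $\WW$ contains $[\lambda_k; b_{\theta_1}, \dotsc, b_{\theta_k}]$ for all $k \geq 2$ and all shapes $\theta_i$.
\end{enumerate}
In particular, the maps in (2) are anodyne.
\end{lemma}
\begin{proof}
The maps $b_\theta$ generate all maps, so that (2) and (3) are equivalent by Lemma~\ref{lem.bracket}(1). We will compare (1) and (2) using two observations.

Firstly, if $u_i$ is the map $\emptyset \to A_i$ for each $i$, then $[\lambda_k; u_1, \dotsc, u_k]$ is the map
\begin{equation}\label{eq.horn}
V(\Lambda^k_1; A_1, \dotsc, A_k) \to V(\Delta^k; A_1, \dotsc, A_k).
\end{equation}
Indeed, replacing $A_i$ by $\emptyset$ retains only the summands for the simplices whose vertices are all $< i$ or all $\geq i$, and these simplices lie in $\Lambda^k_1$.

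Secondly, $\Delta^k$ is obtained from $I^k$ by attaching the simplices $(a < a+1 < c_2 < \dotsb < c_j)$, for $j \geq 2$, along their horns $\Lambda^j_1$. Here we proceed in order of increasing $c_j - a$, and then of increasing $j$. The last step is $\lambda_k$, and all earlier steps have $j < k$. After applying $V(-; \theta_1, \dotsc, \theta_k)$, each step becomes a cobase change of a map of the form \eqref{eq.horn} with $j$ labels.

It follows that (2) implies (1). Conversely, assume (1), and suppose that (2) holds for fewer than $k$ labels. Then $\WW$ contains $V(I^k; \theta_1, \dotsc, \theta_k) \to V(\Lambda^k_1; \theta_1, \dotsc, \theta_k)$. By parts (1) and (2) of Lemma~\ref{lem.saturated}, it contains \eqref{eq.horn} whenever the $A_i$ are shapes. We obtain (2) for $k$ labels by applying Lemma~\ref{lem.saturated}(3) in each variable.
\end{proof}

\subsection{The connectivity estimate}

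\begin{proposition}\label{prop.connectivity}
The following is true, where the superscripts range over $\ZZ \cup \{\infty\}$.
\begin{enumerate}
\item If $n \geq 1$ and $u_i \in \CC_{n-1}^{d_i}$ for $1 \leq i \leq k$, then $[\beta_k; u_1, \dotsc, u_k] \in \CC_n^{k + d_1 + \dotsb + d_k}$.
\item If $u \in \CC_n^d$ and $v \in \CC_n^e$, then $u \pp v \in \CC_n^{d+e}$.
\item For every $\theta \in \Theta_n$, we have $b_\theta \in \CC_n^{\abs{\theta}}$.
\end{enumerate}
\end{proposition}
\begin{proof}
We proceed by induction on $n$, so that we may use all three assertions for $n-1$.

We show (1) by induction on $k$. The functor $\Sigma = [\beta_1; -]$ carries the generators of $\CC_{n-1}^d$ to generators of $\CC_n^{d+1}$. Thus the case $k=1$ follows from Lemma~\ref{lem.bracket}(1). Suppose that $k \geq 2$, and put $d := k + d_1 + \dotsb + d_k$. Consider the factorization of Lemma~\ref{lem.bracket}(3). Assertion (2) for $n-1$ and assertion (1) for $k-1$ show that $w \in \CC_n^{d-1}$, so that $\nabla w \in \CC_n^d$. The composite $[\lambda_k; u_1, \dotsc, u_k]$ is anodyne by Lemma~\ref{lem.horns}. Hence $[\beta_k; u_1, \dotsc, u_k] \in \CC_n^d$ by Lemma~\ref{lem.saturated}(2).

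It suffices to check (2) on generators. If $t \in T_n$ and $\theta$ is a shape, then $t \times \theta$ is a categorical equivalence by Rezk's theorem. Its target is a product of shapes, so it is anodyne by Lemma~\ref{lem.anodyne}. By Lemma~\ref{lem.saturated}(3), the map $t \pp v$ is then anodyne for every $v$. For the other generators, we have
\[
\nabla^i b_{D_k} \pp \nabla^j b_{D_l} = \nabla^{i+j}(b_{D_k} \pp b_{D_l}),
\]
so it remains to show that $b_{D_k} \pp b_{D_l} \in \CC_n^{k+l}$. This is clear if $k = 0$ or $l = 0$, as $b_{D_0}$ is the unit of the pushout product. Otherwise, this map is $\Sigma b_{D_{k-1}} \pp \Sigma b_{D_{l-1}}$. By Lemma~\ref{lem.bracket}(4), it is the composite of an anodyne map and a cobase change of $[\beta_2; b_{D_{l-1}}, b_{D_{k-1}}]$. The latter lies in $\CC_n^{k+l}$ by (1).

Finally, (3) holds for $\theta = D_0$ by definition. For the other shapes, it follows from Lemma~\ref{lem.bracket}(2), assertion (1), and assertion (3) for $n-1$.
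\end{proof}

\subsection{Realizations}

Let $\real{-} : \PSh(\Theta_n) \to \Spc$ be the colimit functor. It inverts categorical equivalences, since constant presheaves are $(\infty,n)$-categories. It also preserves finite products. For $n \geq 1$, this is the theorem of Cisinski and Maltsiniotis that a product of two representable presheaves on $\Theta_n$ is weakly contractible \cite{CM}. For a map $u : A \to B$, we will write $\cof(u)$ for the cofiber of the map $\real{A}_+ \to \real{B}_+$ of pointed spaces.

The next lemma is a form of Berger's description of shapes as balls \cite{Berger02}. We include a short proof.

\begin{lemma}\label{lem.sphere}
For every shape $\theta$, there is an equivalence $\cof(b_\theta) \simeq S^{\abs{\theta}}$.
\end{lemma}
\begin{proof}
The functor $A \mapsto \real{\Sigma A}$ preserves colimits as a functor to spaces under $S^0$, and it carries shapes to the terminal object. Hence it is the unreduced suspension of $\real{A}$, so that $\cof(\Sigma u) \simeq S^1 \wedge \cof(u)$. Moreover, we have $\cof(u \pp v) \simeq \cof(u) \wedge \cof(v)$. The composite in Lemma~\ref{lem.bracket}(3) is anodyne, so its second factor has cofiber $S^1 \wedge \cof(w)$. By induction on $k$, we obtain
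\[
\cof([\beta_k; u_1, \dotsc, u_k]) \simeq S^k \wedge \cof(u_1) \wedge \dotsb \wedge \cof(u_k).
\]
As $\cof(b_{D_0}) = S^0$, the result follows from Lemma~\ref{lem.bracket}(2) by induction on $n$.
\end{proof}

\section{A bound on the axioms}\label{section.axioms}

By Lemma~\ref{lem.local} and Proposition~\ref{prop.connectivity}, every boundary of size at least $m+2$ in an $(m,n)$-category has a unique filler. We will now show that in the presence of these fillers, the axioms of size greater than $m+2$ are redundant.

\begin{theorem}\label{thm.axioms}
Let $d$ be an integer, and let $\WW$ be a saturated class in $\PSh(\Theta_n)$ that contains:
\begin{enumerate}[label=(\roman*)]
\item the maps $\nabla^j b_\theta$ with $j + \abs{\theta} \geq d$,
\item the anodyne maps whose target is a shape of size at most $d$.
\end{enumerate}
Then $\WW$ contains $\CC_n^d$.
\end{theorem}
\begin{proof}
In view of (i), we only have to show that $T_n \subset \WW$. We proceed by induction on $n$, for all $d$ simultaneously. There is nothing to show if $n = 0$. If $d < 0$, then $\WW$ contains every $b_\theta$, and hence all maps. So we may assume that $n \geq 1$ and $d \geq 0$. Then $\WW$ contains the completeness map by (ii).

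Let $k \geq 1$ and $\tau_2, \dotsc, \tau_k \in \Theta_{n-1}$, and put $c := k + \abs{\tau_2} + \dotsb + \abs{\tau_k}$. We claim that
\begin{equation}\label{eq.slot}
[\beta_k; u, b_{\tau_2}, \dotsc, b_{\tau_k}] \in \WW \quad \text{for all } u \in \CC_{n-1}^{d-c}.
\end{equation}
The maps $u$ for which this bracket lies in $\WW$ form a saturated class $\WW'$ in $\PSh(\Theta_{n-1})$. By the induction hypothesis, it suffices to verify (i) and (ii) for $\WW'$ and $d - c$. Let $\tau \in \Theta_{n-1}$, and consider the shape $\theta := [k](\tau, \tau_2, \dotsc, \tau_k)$ of size $\abs{\tau} + c$. For $u = \nabla^j b_\tau$, the bracket is $\nabla^j b_\theta$ by Lemma~\ref{lem.bracket}. This gives (i). If $u$ is anodyne with target $\tau$, then the bracket has target $\theta$, and it is anodyne by Proposition~\ref{prop.connectivity}(1) with $d_1 = \infty$. This gives (ii), and the claim follows.

The case $k=1$ of \eqref{eq.slot} shows that $\Sigma t \in \WW$ for all $t \in T_{n-1}$. It remains to treat the Segal maps. By Lemma~\ref{lem.horns}, we must show that $\WW$ contains the anodyne map
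\[
h := [\lambda_k; b_{\theta_1}, \dotsc, b_{\theta_k}]
\]
with target $\theta = [k](\theta_1, \dotsc, \theta_k)$, for every such shape with $k \geq 2$. If $\abs{\theta} \leq d$, this holds by (ii). Suppose that $\abs{\theta} \geq d+1$. By Lemma~\ref{lem.bracket}, we have $h = b_\theta \circ w$, where $w$ is a cobase change of
\[
[\beta_{k-1}; b_{\theta_1} \pp b_{\theta_2}, b_{\theta_3}, \dotsc, b_{\theta_k}].
\]
For this bracket, the number $c$ is $k - 1 + \abs{\theta_3} + \dotsb + \abs{\theta_k}$, so that
\[
\abs{\theta_1} + \abs{\theta_2} = \abs{\theta} - 1 - c \geq d - c.
\]
Hence $b_{\theta_1} \pp b_{\theta_2} \in \CC_{n-1}^{d-c}$ by Proposition~\ref{prop.connectivity}, and \eqref{eq.slot} shows that $w \in \WW$. Since $b_\theta \in \WW$ by (i), we conclude that $h \in \WW$.
\end{proof}

\section{Descent}\label{section.descent}

We can now state and prove the characterization.

\begin{definition}
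A map $p : E \to B$ in $\PSh(\Theta_n)$ is called \textit{$d$-surjective}, for $0 \leq d \leq \infty$, if $\pi_0 E(\theta) \to \pi_0 B(\theta)$ is surjective for every shape $\theta$ with $\abs{\theta} \leq d$.
\end{definition}

\begin{theorem}\label{thm.main}
Let $p : E \to B$ be a map in $\Cat_{m,n}$, where $m \leq \infty$.
\begin{enumerate}
\item The map $p$ is an effective descent morphism if and only if it is $(m+2)$-surjective.
\item The map $p$ is a descent morphism if and only if it is $(m+1)$-surjective.
\item Suppose that $m$ is finite and $0 \leq d \leq m+1$. Then the comparison functor of $p$ induces $(m-d-1)$-truncated maps on mapping spaces if and only if $p$ is $d$-surjective.
\end{enumerate}
\end{theorem}

The proof will be given in Subsection~\ref{ssection.proof}. We will set up the preparations so that they apply to special kinds of fibrations as well.

\subsection{Families of higher categories}

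\begin{definition}
A class $\PP$ of functors between $(\infty,n)$-categories is called a \textit{type of fibration} if:
\begin{itemize}
\item a functor $X \to B$ lies in $\PP$ if and only if its base change along every map $\theta \to B$ with $\abs{\theta} \leq 2$ lies in $\PP$,
\item the projection $B \times F \to B$ lies in $\PP$ for every space $F$.
\end{itemize}
\end{definition}

\begin{example}\label{ex.types}
The class of all functors is a type of fibration. For $n=1$, so are the cartesian and the cocartesian fibrations \cite[Corollary 2.4.2.10]{HTT}, and therefore the right and the left fibrations. The Conduch\'e fibrations form a type of fibration by \cite[Lemma 5.16]{AFR}.
\end{example}

\begin{definition}
A map $X \to B$ in $\PSh(\Theta_n)$ is an \textit{$m$-family} if it is right orthogonal to $\CC_n^{m+2}$. For a type of fibration $\PP$, we will write
\[
\Fam_m^\PP(B) \subset \Fam_m(B) \subset \PSh(\Theta_n)_{/B}
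\]
for the following full subcategories. The larger one consists of all $m$-families. The smaller one consists of those whose base changes to shapes of size at most $2$ lie in $\PP$.
\end{definition}

\begin{lemma}\label{lem.families}
Let $\PP$ be a type of fibration.
\begin{enumerate}
\item If $B$ is an $(m,n)$-category, then $\Fam_m(B) = (\Cat_{m,n})_{/B}$.
\item A map $X \to B$ is an $m$-family if and only if $X \times_B \theta$ is an $(m,n)$-category for every map $\theta \to B$ from a shape.
\item Let $p : E \to B$ be a map of presheaves with \v{C}ech nerve $E_\bullet$ and image $S \subset B$. Then base change induces an equivalence
\[
\Fam^\PP_m(S) \simeq \lim_{[k] \in \Delta} \Fam_m^\PP(E_k).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Assertion (1) follows from Lemma~\ref{lem.local}. Since shapes are $(m,n)$-categories and $m$-families are stable under base change, the condition in (2) is necessary. It is also sufficient, because the target of each generator of $\CC_n^{m+2}$ is a shape, and a lifting problem may be pulled back to that shape.

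The presheaf $S$ is the colimit of $E_\bullet$. By descent in the $\infty$-topos $\PSh(\Theta_n)$ \cite[Theorem 6.1.3.9]{HTT}, the slice over $S$ is the limit of the slices over the $E_k$. Every map from a shape to $S$ lifts to $E$. Hence (2) shows that an object over $S$ lies in $\Fam_m^\PP(S)$ if and only if its base change lies in $\Fam_m^\PP(E)$. This proves (3).
\end{proof}

We are thus led to study the \textit{restriction functor}
\[
j^* : \Fam_m^\PP(B) \to \Fam_m^\PP(S)
\]
along a monomorphism $j : S \to B$ of presheaves.

\subsection{Extending families}

\begin{proposition}\label{prop.sufficient}
Let $m$ be finite, and let $j : S \to B$ be a $d$-surjective monomorphism.
\begin{enumerate}
\item If $d \leq m+1$, then the restriction functor induces $(m-d-1)$-truncated maps on mapping spaces.
\item If $d = m+2$, then the restriction functor is an equivalence.
\end{enumerate}
\end{proposition}
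\begin{proof}
Let $X$ and $Y$ be $m$-families over $B$. The inclusion $i : j^*X \to X$ is again a $d$-surjective monomorphism. It is the colimit of its base changes along all maps $\theta \to X$, and these lie in $\CC_n^{d+1}$ by \ref{R2} and Proposition~\ref{prop.connectivity}(3). Hence $i \in \CC_n^{d+1}$. If $d \leq m+1$, it follows that $\nabla^{m+1-d} i \in \CC_n^{m+2}$. Consequently, the map
\[
\map_{/B}(X,Y) \to \map_{/B}(j^*X, Y) \simeq \map_{/S}(j^*X, j^*Y)
\]
is $(m-d-1)$-truncated. This shows (1).

Suppose now that $d = m+2$. The restriction functor is fully faithful by (1), so we have to extend a given $X \in \Fam_m^\PP(S)$ over $B$. Let $j_*$ be the right adjoint of base change on the slices of $\PSh(\Theta_n)$, and put $Y := j_*X$. Since $j$ is a monomorphism, we have $j^*Y \simeq X$. Let $\WW$ be the saturated class of maps that are left orthogonal to $Y \to B$. We will verify the hypotheses of Theorem~\ref{thm.axioms} for $\WW$ and $m+2$.

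Consider a map $u : A \to \theta$ and a map $\sigma : \theta \to B$. By adjunction, the map
\[
\map_{/B}(\theta, Y) \to \map_{/B}(A, Y)
\]
is obtained by applying $\map_{/S}(-, X)$ to $j^*u$. Hence $u \in \WW$ as soon as $j^*u \in \CC_n^{m+2}$ for every $\sigma$. We distinguish two cases.
\begin{itemize}
\item Suppose that $\abs{\theta} \leq m+2$. Then $\sigma$ factors through $S$, so that $j^*u = u$. Thus $\WW$ contains every map in $\CC_n^{m+2}$ with target $\theta$. This includes the anodyne ones, and it includes $\nabla^l b_\theta$ for $l + \abs{\theta} \geq m+2$ by Proposition~\ref{prop.connectivity}(3).
\item Suppose that $\abs{\theta} > m+2$ and $u = b_\theta$. If $\sigma$ factors through $S$, then $j^*u = b_\theta \in \CC_n^{m+2}$. Otherwise, $\sigma^{-1}S$ is contained in $\partial\theta$, and $j^*u$ is an equivalence. Thus $\WW$ contains $b_\theta$, and hence all its iterated codiagonals.
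\end{itemize}
Theorem~\ref{thm.axioms} now shows that $Y \to B$ is an $m$-family. Its base changes to shapes of size at most $2$ are base changes of $X \to S$, because $2 \leq m+2$. Hence $Y \in \Fam_m^\PP(B)$.
\end{proof}

\subsection{Families on a boundary}

\begin{proposition}\label{prop.necessary}
Let $m$ be finite, and consider the restriction functor along $b_\theta : \partial\theta \to \theta$.
\begin{enumerate}
\item If $\abs{\theta} \leq d \leq m+1$, then one of the maps that it induces on mapping spaces is not $(m-d-1)$-truncated.
\item If $\abs{\theta} = m+2$, then it is not essentially surjective.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $F := K(\ZZ, m)$. Both $\theta$ and $\theta \times F$ are objects of $\Fam_m^\PP(\theta)$. On the space of maps from the first to the second, the restriction functor induces the diagonal
\[
F \to \map(\real{\partial\theta}, F).
\]
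By Lemma~\ref{lem.sphere}, its fiber over the base point is $\Omega^{\abs{\theta}} F$. If $\abs{\theta} \leq m$, then this fiber is $K(\ZZ, m - \abs{\theta})$, which is not $(m-d-1)$-truncated. If $\abs{\theta} = m+1$, then $m - d - 1 = -2$. In this case, the diagonal induces the map $H^m(\ast; \ZZ) \to H^m(\real{\partial\theta}; \ZZ)$ on components, and this has cokernel $\ZZ$ by Lemma~\ref{lem.sphere}. This shows (1).

Suppose that $\abs{\theta} = m+2$. By Lemma~\ref{lem.sphere}, there is a non-zero class in $H^{m+1}(\real{\partial\theta}; \ZZ)$. It corresponds to a map $\kappa : \partial\theta \to K(\ZZ, m+1)$ to a constant presheaf. Let $X \to \partial\theta$ be the fiber of $\kappa$. Its base change to any shape $\tau$ is equivalent to $\tau \times F$, so that $X \in \Fam_m^\PP(\partial\theta)$ by Lemma~\ref{lem.families}(2). It has no section, since $\kappa$ is not null.

Assume that $X$ is the restriction of an $m$-family $Y \to \theta$. As $\abs{\theta} > n$, the shape $\theta$ is not a globe. Hence it is of the form $\Sigma^l [k](\theta_1, \dotsc, \theta_k)$ with $l \geq 0$ and $k \geq 2$. The $l$-fold suspension of the Segal map is then a map $A \to \theta$ in $T_n$ that factors through $\partial\theta$. Since $\real{A}$ is contractible, $\kappa$ is null on $A$. Thus $X$, and hence $Y$, has a section over $A$. By orthogonality, this extends to a section of $Y \to \theta$. Its restriction to $\partial\theta$ is a section of $X$, which is a contradiction.
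\end{proof}

\subsection{The characterization}\label{ssection.proof}

Let $p : E \to B$ be a functor between $(\infty,n)$-categories. We will say that $p$ is of \textit{universal descent for $\Fam_m^\PP$} if the functor
\[
\Fam_m^\PP(B') \to \lim_{[k] \in \Delta} \Fam_m^\PP(E_k \times_B B')
\]
is fully faithful for every functor $B' \to B$. If these functors are equivalences, then $p$ is of \textit{universal effective descent for $\Fam^\PP_m$}. Note that $E$ and $B$ are not required to be $(m,n)$-categories here.

\begin{theorem}\label{thm.fibrations}
Let $\PP$ be a type of fibration, and let $m \leq \infty$. A functor between $(\infty,n)$-categories is of universal descent for $\Fam_m^\PP$ if and only if it is $(m+1)$-surjective. It is of universal effective descent for $\Fam_m^\PP$ if and only if it is $(m+2)$-surjective.
\end{theorem}
\begin{proof}
Let $S \subset B$ be the image of $p : E \to B$ in $\PSh(\Theta_n)$. Pullbacks of $(\infty,n)$-categories are computed in presheaves. Hence Lemma~\ref{lem.families}(3) identifies the functor displayed above with the restriction functor along $S \times_B B' \to B'$. This inclusion is $d$-surjective whenever $p$ is. Thus the conditions are sufficient by Proposition~\ref{prop.sufficient} if $m$ is finite. If $m = \infty$, they say that $S = B$, and there is nothing to show.

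Conversely, suppose that $S \neq B$. Choose a map $\sigma : \theta \to B$ that does not factor through $S$, with $\abs{\theta}$ minimal. By \ref{R1}, we have
\begin{equation}\label{eq.minimal}
S \times_B \theta = \partial\theta.
\end{equation}
Take $B' = \theta$. If $m$ is finite, then Proposition~\ref{prop.necessary} shows that universal descent forces $\abs{\theta} > m+1$, and that universal effective descent forces $\abs{\theta} > m+2$. If $m = \infty$, choose a finite $m' \geq \max(n, \abs{\theta})$. Then restriction along $b_\theta$ already fails to be fully faithful on the full subcategory $\Fam_{m'}^\PP(\theta)$ of $\Fam_\infty^\PP(\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Let $\PP$ be the class of all functors, and let $j : S \to B$ be the image of $p$. By Lemma~\ref{lem.families}, the comparison functor of $p$ is the restriction functor $j^* : \Fam_m(B) \to \Fam_m(S)$. All three surjectivity conditions are therefore sufficient: this is Proposition~\ref{prop.sufficient} if $m$ is finite, and it is trivial if $m = \infty$.

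For the converse, suppose that $S \neq B$, and choose $\sigma : \theta \to B$ as in \eqref{eq.minimal}. Since $B$ is an $(m,n)$-category, $\sigma$ is an $m$-family. Hence so is its base change $\partial\theta \to S$. The $m$-families form the right class of a factorization system, so they are closed under composition and left cancellation. It follows that
\[
\Fam_m(\theta) \simeq \Fam_m(B)_{/\theta} \quad \text{and} \quad \Fam_m(\partial\theta) \simeq \Fam_m(S)_{/\partial\theta},
\]
and that restriction along $b_\theta$ is the functor induced by $j^*$ on these slices. If $j^*$ is an equivalence, then so is this functor. If $j^*$ induces $r$-truncated maps on mapping spaces, then so does this functor, since mapping spaces in slices are fibers of maps between mapping spaces. For finite $m$, Proposition~\ref{prop.necessary} now gives $\abs{\theta} > m+2$ in case (1), $\abs{\theta} > m+1$ in case (2), and $\abs{\theta} > d$ in case (3). For $m = \infty$, we have seen in the previous proof that restriction along $b_\theta$ is never fully faithful.
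\end{proof}

\section{Examples}\label{section.examples}

We conclude by unpacking the characterization in a few cases. Every shape is a retract of a shape whose size is larger by one. Hence $d$-surjectivity only has to be checked on the shapes of size exactly $d$. For $n=1$, it means that every chain of $d$ composable arrows lifts up to equivalence.

\begin{corollary}
For a functor $p : E \to B$ between $\infty$-categories, the following assertions are equivalent:
\begin{enumerate}
\item $p$ is a descent morphism,
\item $p$ is an effective descent morphism,
\item $p$ is of universal effective descent for left fibrations,
\item $p$ is of universal effective descent for Conduch\'e fibrations,
\item every finite chain of composable arrows in $B$ lifts to $E$ up to equivalence.
\end{enumerate}
\end{corollary}
\begin{proof}
Apply Theorems~\ref{thm.main} and~\ref{thm.fibrations} with $(m,n) = (\infty,1)$ to the classes of Example~\ref{ex.types}.
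\end{proof}

\begin{example}\label{ex.faces}
For a shape $\theta$, let $p_\theta$ be the functor to $\theta$ from the disjoint union of its proper faces. Its image is $\partial\theta$, so it is $d$-surjective if and only if $d < \abs{\theta}$. Thus the classes in Theorem~\ref{thm.main} are distinct for distinct thresholds, and they depend on $m$. For instance, the functor
\[
\coprod_{i=0}^4 [3] \to [4]
\]
is of effective descent for ordinary categories. It is of descent, but not of effective descent, for $(2,1)$-categories. It is not of descent for $(3,1)$-categories.
\end{example}

\begin{example}
A functor between bicategories is an effective descent morphism in $\Cat_{2,2}$ if and only if it is surjective on the eight shapes of size $4$ in $\Theta_2$. These are precisely the arities of the axioms of a bicategory that do not involve units:
\begin{itemize}
\item $[4]([0],[0],[0],[0])$, for the pentagon,
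\item the three shapes $[3](\theta_1, \theta_2, \theta_3)$ with one label $[1]$ and two labels $[0]$, for the naturality of the associator in each variable,
\item $[2]([2],[0])$ and $[2]([0],[2])$, for the functoriality of whiskering,
\item $[2]([1],[1])$, for the interchange law,
\item $[1]([3])$, for the associativity of vertical composition.
\end{itemize}
None of them can be omitted. Indeed, the functor $p_\theta$ of Example~\ref{ex.faces} is surjective on every shape of size $\abs{\theta}$ other than $\theta$.
\end{example}

\begin{example}
The objects of $\Cat_{1,2}$ are the categories enriched in posets. Here the effective descent morphisms are the $3$-surjective functors. In particular, $p_\theta$ is of effective descent for $\theta = [2]([1],[1])$, although the horizontally composable pair of $2$-cells in $\theta$ does not lift. So one does not need descent on the products of two hom-objects, which is among the hypotheses of the sufficient criteria in \cite{LN} and \cite{Prezado}.
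\end{example}

\end{document}
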